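\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{{\mathbb{G}_m}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\KW}{\mathrm{KW}}
\newcommand{\MSL}{\mathrm{MSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\BSL}{\mathrm{BSL}}
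\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\BSp}{\mathrm{BSp}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\thc}{\mathrm{th}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sy}[1]{\langle #1\rangle}

\begin{document}

\title{On the unstable operations in derived Witt groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all natural transformations, additive or not, between the derived Witt groups of smooth varieties over a field of characteristic different from $2$. They are topologically generated by the odd part of the $\lambda$-structure, the parity of the rank and the discriminant $\delta$. If the field is not formally real, then every operation on the classes of even rank in $\W^0$ has a unique expression
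\[
x\mapsto f(\tau_0x,\tau_1x,\dots)+\delta(x)\,g(\tau_0x,\tau_1x,\dots),
\]
where $f,g$ are power series and the $\tau_j$ are explicit combinations of odd Adams operations. In degree two the discriminant drops out, and in odd degrees the operations form a completed exterior algebra. We also classify the operations from Witt groups to special linear algebraic cobordism with the Hopf map inverted.
\end{abstract}

\maketitle

\section{Introduction.}

This paper determines all natural operations between the derived Witt groups $\W^n$ of smooth varieties over a field $k$ of characteristic different from $2$. The result is a quadratic counterpart of Riou's theorem \cite{Ri}, by which every natural transformation from the rank zero part of $K_0$ to $K_0$ is a power series in the $\gamma$-operations. Schlichting and Tripathi \cite{ST} pointed out that their geometric models should lead to a similar classification for the Grothendieck--Witt groups $\GW^n$.

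For Witt groups there is an additional difficulty. Exterior powers make $\GW^0\oplus\GW^2$ into a $\lambda$-ring \cite{Zi,FH}, but they do not descend to the Witt ring. Fasel and Haution proved that the odd Adams operations do descend, and asked for a weak form of the $\lambda$-ring structure that applies to the Witt ring \cite[Introduction]{FH}. We describe such a structure and prove that, together with the parity of the rank and the discriminant, it accounts for all the operations.

Write $\Op(\W^n,\W)$ for the $\Z/4$-graded ring of natural transformations of set-valued functors from $\W^n$ to the groups $\W^m$. Let $\I\subset \W^0$ be the subfunctor of classes of even rank, so that an operation on $\W^0$ is the same thing as a pair of operations on $\I$. Let $\delta\colon \I\to \W^0$ be the signed discriminant. In each degree we define additive operations $\tau_0=\mathrm{id},\tau_1,\tau_2,\dots$. In even degrees they are integral combinations of odd Adams operations, and in odd degrees they are the unique additive $\PP^1$-deloopings of these. If $k$ is not formally real, then Theorem~\ref{thm_main} says that
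\begin{align*}
\Op(\I,\W)&=\W(k)[[\tau_0,\tau_1,\dots]]\oplus\delta\cdot\W(k)[[\tau_0,\tau_1,\dots]],\\
\Op(\W^2,\W)&=\W(k)[[\tau_0,\tau_1,\dots]],\\
\Op(\W^n,\W)&=\widehat{\Lambda}_{\W(k)}(\tau_0,\tau_1,\dots)\qquad\text{for odd $n$}.
\end{align*}
The right-hand sides consist of arbitrary infinite linear combinations of monomials, and $\widehat\Lambda$ denotes a completed exterior algebra.

The theorem covers formally real fields as well. The last formula remains valid. In the second one the monomials have to be replaced by the Schur $P$-functions of the Borel roots. In degree zero the ring of operations is dual to an explicit Hopf algebra defined over $\Z$, and the odd $\lambda$-operations together with $\delta$ generate a dense subring of $\Op(\I,\W)$.

The method also applies to other targets. Theorem~\ref{thm_general} describes the operations from $\W^n$ to a class of $\SL$-oriented theories with invertible Hopf map $\eta$. This class contains Witt sheaf cohomology and the special linear cobordism $\MSL_\eta=\MSL[\eta^{-1}]$, from which Witt groups are recovered by Ananyevskiy's version of the Conner--Floyd theorem \cite{An16}. We do not treat operations whose source is one of these two theories.

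Several related classifications are known. The stable operations in Witt theory were computed with rational coefficients by Ananyevskiy \cite{An17}, and for the $2$-local connective theory by Bachmann and Hopkins \cite{BH}. D\'eglise and Fasel \cite{DF} applied Riou's method to the operations on $\GW^2$. The operations on Witt rings of \emph{fields} were found by Garrel \cite{Ga}, following Serre; see also \cite{To}. The answer for varieties is quite different: over a field which is not formally real, only a finitely generated submodule of Garrel's operations extends to varieties (Corollary~\ref{cor_fields}). For recent work on the Witt sheaf cohomology of classifying spaces, including those of orthogonal groups, see \cite{MMW}.

Here is the plan of the paper. Section~2 reduces the problem to computing the homology of the four spaces that represent $\GW^n$. In Sections~3 and~4 we compute the homology of the \'etale classifying spaces $\BO_n$. Section~5 treats the remaining spaces, and Section~6 constructs the odd $\lambda$-operations. The classification is assembled in the last section.

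The main issue is the homology of $\BO_n$. Ananyevskiy's splitting principle \cite{An15} decomposes special linear bundles, but it does not respect a quadratic form. We instead filter the stack of \emph{all} symmetric forms by corank. The whole stack is equivalent to $\BGL_n$, its open stratum is $\BO_n$, and the Thom spaces of the closed strata have an exterior algebra as their homology. A comparison with a Koszul complex then shows that the homology of $\coprod_n\BO_n$ is polynomial on classes of rank one and two. The odd degrees follow by a bar spectral sequence, in the manner of \cite{RW}.

\section{Preliminaries on $\SL$-oriented theories and operations.}

We fix a field $k$ with $\operatorname{char}k\ne2$. A \emph{variety} is a smooth quasi-projective $k$-scheme. We regard motivic spaces and $\SH(k)$ as $\infty$-categories.

\begin{definition}
An $E_\infty$-ring $A\in\SH(k)$ with a normalized special linear orientation \cite{An15,An16} is \emph{admissible} if $\eta$ is invertible in $A$ and the ring $A_*=\pi_{*,0}A$ is concentrated in degrees divisible by $4$.
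\end{definition}

Using $\eta$ we identify $A\wedge S^{p,q}$ with $A\wedge S^{p-q,0}$ and work with a single grading. The spectrum $\KW$ obtained from hermitian $K$-theory by inverting $\eta$ is admissible, and it represents the derived Witt groups \cite[Theorem 6.5]{An16}. Witt sheaf cohomology is admissible. So is $\MSL_\eta$, whose coefficient ring is polynomial over $\W(k)$ on generators of degrees $4,8,12,\dots$ \cite{BH}. From now on $A$ is admissible.

We use the following standard facts, see \cite{Mor,An15,An16}. An invertible function $f$ on $X$ has a symbol $\sy f\in A^0(X)$, which is multiplicative in $f$ and satisfies $\sy{f^2}=1$ and $\sy{-1}=-1$. For the coordinate $s$ on $\Gm$, the class $\sy s-1$ is given by $\eta$. Hence $1,\sy s$ is a basis of $A^*(X\times\Gm)$ over $A^*(X)$. Multiplying the trivialization of the determinant of a special linear bundle by $f$ multiplies its Thom class and its Euler class by $\sy f$. The Euler class vanishes if the bundle has a nowhere vanishing section.

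For a motivic space $Y$ put $A[Y]=A\wedge\Sigma^\infty Y_+$. Homology and cohomology of quotients and of Thom spaces are always reduced. An $A$-module is \emph{free} if it is a sum of shifts of $A$. A cellular $A$-module whose homotopy groups are free over $A_*$ is free. If $A[Y]$ is free, then $A^*(Y)=\Hom_{A_*}(A_*(Y),A_*)$ and the K\"unneth formula holds for $Y$.

\begin{definition}
Let $N$ be a module over a ring $B$. A family $\xi_\alpha\in\Hom_B(N,B)$ is a \emph{topological basis} if $(\xi_\alpha)\colon N\to\prod_\alpha B$ is an isomorphism onto $\bigoplus_\alpha B$. In this case every functional is a unique, possibly infinite, linear combination of the $\xi_\alpha$.
\end{definition}

\begin{theorem}[\cite{An15,PW1}]\label{thm_BSL}
The modules $A[\BSL_r]$ and $A[\BSp_{2m}]$ are free. A topological basis of $A^*(\BSL_r)$ is given by the monomials in the Pontryagin classes $p_1,\dots,p_m$ if $r=2m+1$, and by the monomials in $p_1,\dots,p_{m-1}$ and the Euler class $e$ if $r=2m$. For $A^*(\BSp_{2m})$ one takes the monomials in the Borel classes.

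Let $e_1,\dots,e_m$ be the Euler classes on $\BSL_2^m$. Then $e$ restricts to $e_1\cdots e_m$, the Pontryagin classes restrict to the elementary symmetric polynomials in the $e_i^2$, and the Borel classes to those in the $e_i$.
\end{theorem}

The cited papers compute cohomology by approximating these spaces with Grassmannians whose cohomology is free of finite rank. These Grassmannians are stably finite cell complexes, so the form stated here follows by duality; compare \cite[\S4]{BH}.

Let $K$ and $Y_n$ be the Nisnevich sheaves of grouplike $E_\infty$-spaces given by $K$-theory and by Schlichting's spectra $\GW^{[n]}$. They represent $K_0$ and $\GW^n$. The forgetful and hyperbolic maps form the Bott fibre sequence of spectra
\begin{equation}\label{eq_Bott}
\GW^{[n-1]}\xrightarrow{F}K\xrightarrow{H}\GW^{[n]},
\end{equation}
and $\W^n(X)=\GW^n(X)/H(K_0(X))\cong\pi_{-1}\GW^{[n-1]}(X)$ \cite[Section 6]{Sch}.

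We write $\BO_n$ for the stack of nondegenerate symmetric bundles of rank $n$, that is, for the \'etale classifying space. By \cite[Theorems 1.2, 1.3]{ST} there are motivic equivalences
\[
Y_0\simeq\Z\times\BO,\quad Y_1\simeq\Sp/\GL,\quad Y_2\simeq\Z\times\BSp,\quad Y_3\simeq\Or/\GL .
\]
In particular $Y_0$ and $Y_2$ are the telescopes of the monoids $\coprod\BO_n$ and $\coprod\BSp_{2n}$ along the hyperbolic plane. Similarly $K$ is the telescope of $\coprod\BGL_n$ along the trivial line.

For a presheaf of sets $\mathcal F$ on varieties, let $\Op(\mathcal F,A)$ be the graded ring of natural transformations $\mathcal F\to A^m$, $m\in\Z$. The next lemma is Riou's argument \cite{Ri}.

\begin{lemma}\label{lem_Riou}
Let $Y$ be a finite product of the spaces $K$ and $Y_n$, and suppose that $A[Y]$ is free. Then the map $A^*(Y)\to\Op([-,Y],A)$ is bijective.
\end{lemma}
\begin{proof}
The space $Y$ is equivalent to the colimit of a sequence of varieties $Z_i$ such that for affine $X$ every element of $[X,Y]$ comes from a morphism $X\to Z_i$. For $K$, $Y_0$ and $Y_2$ one takes unions of Grassmannians \cite{MV,ST,PW2}. For $\Sp/\GL$ and $\Or/\GL$ this follows from \cite[Theorem 2.6]{AHW}, which says that a Nisnevich locally split quotient of isotropic reductive groups is $\A^1$-naive.

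By Jouanolou's device an operation is therefore determined by its values on the $Z_i$. So the second map in
\[
A^*(Y)\to\Op([-,Y],A)\to\varprojlim A^*(Z_i)
\]
is injective. The composite is surjective by the Milnor sequence. It is injective because a class vanishing on all the $Z_i$ pairs trivially with $A_*(Y)=\varinjlim A_*(Z_i)$.
\end{proof}

\begin{definition}
Put $\Hc_n=A_*(Y_n)\otimes_{A_*(K)}A_*$, where $A_*(K)$ acts on the two factors through $H_*$ and through the augmentation.
\end{definition}

We will see that $A[K]$ and all the $A[Y_n]$ are free, so $\Hc_n$ is a Hopf algebra. An operation $\theta$ on $\GW^n$ descends to $\W^n$ if and only if $\theta(x+H(z))=\theta(x)$ identically. Applying Lemma~\ref{lem_Riou} to $Y_n$ and to $Y_n\times K$ we get
\begin{equation}\label{eq_op}
\Op(\GW^n,A)=\Hom_{A_*}(A_*(Y_n),A_*),\qquad \Op(\W^n,A)=\Hom_{A_*}(\Hc_n,A_*).
\end{equation}
The product of operations is dual to the coproduct. By the lemma for $Y_n\times Y_n$, the additive operations are the derivations at the augmentation.

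\section{Thom spaces of symmetric squares.}

Let $\widetilde X\to X$ be the complement of the zero section in a line bundle $L$ over a variety or an ind-variety. Let $U\subset X$ be open, with preimage $\widetilde U$, and let $m$ denote the action of $\Gm$ on $\widetilde X$. We call $\xi\in A^*(\widetilde X/\widetilde U)$ \emph{invariant} if $m^*\xi=\xi$, and \emph{anti-invariant} if $m^*\xi=\sy s\xi$. For $X=\BGL_r$ the following decomposition is due to Levine \cite{Le}.

\begin{lemma}\label{lem_torsor}
The projection is the first component of an equivalence
\[
A\wedge(\widetilde X/\widetilde U)\simeq \bigl(A\wedge(X/U)\bigr)\oplus M'.
\]
In cohomology the first summand consists of the invariant classes and the second one of the anti-invariant classes.
\end{lemma}
\begin{proof}
The trivialization of $L$ on $\widetilde X$ gives a natural map
\[
A[\widetilde X]\to A[X]\oplus\Sigma^{-2,-1}A\wedge\Th(L).
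\]
For trivial $L$ it is $(1,\sy s)$, which is an equivalence. The general case follows by Mayer--Vietoris and by passing to colimits and cofibres. By construction the classes of the first summand are invariant and those of the second are anti-invariant. A class with both properties is zero, since $1$ and $\sy s$ are independent.
\end{proof}

Let $V$ be the tautological bundle over $\BGL_r$ and put $T_r=\Th(\Sym^2V^\vee)$. Let $\thc$ be the Thom class of the pullback of $\Sym^2V^\vee$ to $\BSL_r$.

\begin{lemma}\label{lem_GL}
The modules $A[\BGL_r]$ and $A\wedge T_r$ are free, and their cohomology injects under pullback to $\BSL_r$. The monomials $p^\alpha$ in $p_1,\dots,p_{\lfloor r/2\rfloor}$ form a topological basis of $A^*(\BGL_r)$. A topological basis of $A^*(T_r)$, $r>0$, is given by the classes $\thc\cdot p^\alpha$ for odd $r$ and by the classes $\thc\cdot e\cdot p^\alpha$ for even $r$.
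\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem_torsor} with $L=\det V$. The $p_i$ are invariant and $e$ is anti-invariant. Since $\det\Sym^2V^\vee=L^{-r-1}$, we have $m^*\thc=\sy s^{r+1}\thc$. Thus each element of the bases provided by Theorem~\ref{thm_BSL} lies in one of the two summands. As $e^2=p_{r/2}$ for even $r$, the elements listed are those lying in the first one.
\end{proof}

Let $u\in A_0(\BGL_1)$ be the class of a point. On $\BGL_2$ write $p=p_1$, and let $c_i\in A_{4i}(\BGL_2)$ be dual to $p^i$. Since the Pontryagin classes restrict to elementary symmetric polynomials, the ring structure given by direct sum is
\begin{equation}\label{eq_GL}
\bigoplus_rA_*(\BGL_r)=A_*[u,c_1,c_2,\dots],\qquad c_0=u^2.
\end{equation}

\begin{lemma}\label{lem_tensor}
Let $E_1,E_2$ be the tautological bundles over $\BSL_2^2$. Then
\[
e(E_1\otimes E_2)=(e_1^2-e_2^2)\,g(e_1^2,e_2^2)
\]
for a power series $g$ with constant term $\pm1$.
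\end{lemma}
\begin{proof}
Rescaling the trivialization of $\det E_i$ by $s$ rescales that of $\det(E_1\otimes E_2)$ by $s^2$. So the Euler class is invariant in each variable, and hence is a series in $e_1^2,e_2^2$. It vanishes on the diagonal, because $\Lambda^2E\subset E\otimes E$ is a trivial line subbundle. For trivial $E_2$ it equals $\pm e_1^2$.
\end{proof}

Orthogonal sum of forms gives maps $T_r\wedge T_{r'}\to T_{r+r'}$, which make $\bigoplus_rA_*(T_r)$ into a ring. Let $x_0\in A_1(T_1)$ be dual to $\thc$. For $i\ge1$ let $x_i\in A_{4i+1}(T_2)$ be dual to $\thc\cdot e\cdot p^{i-1}$.

\begin{proposition}\label{prop_T}
The products $x_{i_1}\cdots x_{i_l}$ with $i_1>\dots>i_l\ge0$ form a basis of $\bigoplus_rA_*(T_r)$.
\end{proposition}
\begin{proof}
Write $r=2m+\epsilon$ with $\epsilon\in\{0,1\}$, and put $z_i=e_i^2$. In Lemma~\ref{lem_GL} we may replace the monomials $p^\alpha$ by the Schur polynomials $s_\mu(z_1,\dots,z_m)$. Pull these basis elements back along $T_2^{\wedge m}\wedge T_1^{\wedge\epsilon}\to T_r$, and then to the base $\BSL_2^m$.

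The complement of the block diagonal forms in $\Sym^2V^\vee$ is $\bigoplus_{i<j}E_i\otimes E_j$, together with $\bigoplus_iE_i$ when $\epsilon=1$. By Lemma~\ref{lem_tensor}, in both cases the basis element indexed by $\mu$ becomes the product of the Thom classes of the blocks with
\[
\pm\,e_1\cdots e_m\cdot s_\mu(z)\prod_{i<j}(z_i-z_j)\,g(z_i,z_j).
\]
The lowest homogeneous part of the factor after $e_1\cdots e_m$ is $\pm\det(z_i^{\mu_j+m-j})$. The value of our class on $x_{\nu_1+m}x_{\nu_2+m-1}\cdots x_{\nu_m+1}x_0^\epsilon$ is, up to sign, the coefficient of $\prod z_j^{\nu_j+m-j}$ in this factor. It is $\pm1$ for $\nu=\mu$, and it vanishes for all other $\nu$ with $|\nu|\le|\mu|$. So the products are obtained from the dual basis by an invertible triangular substitution.
\end{proof}

\section{Classifying spaces of orthogonal groups.}

Let $\Sc_n$ be the stack of vector bundles of rank $n$ with a possibly degenerate symmetric form. Let $\Sc_n^{r}\subset\Sc_n$ be the open substack of forms of corank at most $r$. Thus
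\[
\BO_n=\Sc_n^0\subset\Sc_n^1\subset\dots\subset\Sc_n^n=\Sc_n\simeq\BGL_n,\qquad \Sc_n/\Sc_n^{n-1}=T_n .
\]
Orthogonal sum maps $\Sc_n^r\times\Sc_{n'}^{r'}$ to $\Sc_{n+n'}^{r+r'}$. All these stacks are quotients of varieties by general linear groups. As motivic spaces they are therefore equivalent to the associated bundles over infinite Grassmannians, and homotopy invariance and purity \cite{MV} apply to them.

\begin{lemma}\label{lem_strata}
Orthogonal sum induces an equivalence $(\BO_{n-r})_+\wedge T_r\simeq\Sc_n^r/\Sc_n^{r-1}$.
\end{lemma}
\begin{proof}
The closed stratum $Z\subset\Sc_n^r$ classifies bundles $V$ with a subbundle $N$ of rank $r$ and a nondegenerate form on $V/N$. It is smooth, with normal bundle $\Sym^2N^\vee$. The map $\BO_{n-r}\times\Sc_r\to\Sc_n^r$ is transversal to $Z$, and the preimage of $Z$ is $\BO_{n-r}\times\BGL_r$. This preimage is the affine bundle over $Z$ parametrizing the complements of $N$ in $V$. The claim follows by purity and homotopy invariance.
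\end{proof}

Put $O_n=A_*(\BO_n)$ and $O=\bigoplus_nO_n$. We call $n$ the \emph{weight}, and we denote the class of the point $\sy1\in\BO_1(k)$ again by $u$.

\begin{theorem}\label{thm_BO}
The modules $A[\BO_n]$ are free. There are elements $v_0\in O_1$ of degree $0$ and $\tilde c_i,v_i\in O_2$ of degree $4i$, for $i\ge1$, such that
\[
O=A_*[u,\tilde c_1,\tilde c_2,\dots;\,v_0,v_1,\dots],\qquad F_*(u)=u,\quad F_*(\tilde c_i)=c_i,\quad F_*(v_i)=0 .
\]
\end{theorem}
\begin{proof}
Let $M(n)$ be the filtered $A$-module $r\mapsto M_r(n)=A[\Sc_n^r]$. Orthogonal sum gives maps $M(n)\otimes M(n')\to M(n+n')$ of filtered modules. Recall that the colimit and the associated graded are both monoidal functors.

\emph{The generators.} Let $v_0\in O_1$ be the boundary of $x_0$ in the cofibre sequence $A[\BO_1]\to A[\BGL_1]\to A\wedge T_1$. Then $u,v_0$ is a basis of $O_1$. By Lemma~\ref{lem_strata}, both $\gr_1M(2)$ and $\gr_2M(2)$ have homotopy only in degrees congruent to $1$ modulo $4$. Hence $c_i$ lifts to a class $\tilde c_i\in O_2$. For the same reason $x_i$, $i\ge1$, lifts to $\pi_{4i+1}(M_2(2)/M_0(2))$. Let $v_i\in O_2$ be the boundary of such a lift. The formulas for $F_*$ hold by construction.

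Each generator of degree $d$ and weight $w$ defines a map to $M(w)$ from the constant filtered module $\Sigma^dA$. Now let $w$ be the weight of $v_i$, $i\ge0$. Let $D_i$ be the filtered module which equals $\Sigma^{4i}A$ in filtrations $0,\dots,w-1$ and vanishes from filtration $w$ on. The lift of $x_i$ is a nullhomotopy of $v_i$ in $M_w(w)$, so it defines a map $D_i\to M(w)$. The module $\gr D_i$ is free on two generators, in filtrations $0$ and $w$, and they are sent to $v_i$ and $\pm x_i$.

\emph{The Koszul complex.} Let $P=\bigoplus P_n$ be the polynomial ring on the symbols $u,\tilde c_i,v_i$, graded by weight. To a monomial of $P$ we attach a tensor product of filtered modules, with one factor for each letter. For each $v_i$ that occurs, one of its occurrences contributes the factor $D_i$. All the other letters contribute constant filtered modules. Let $C(n)$ be the sum of these tensor products over the monomials of weight $n$. Multiplication in a fixed order gives a map $C(n)\to M(n)$.

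The colimit of $D_i$ is zero. So the colimit of $C(n)$ is free on the monomials in $u$ and the $\tilde c_i$, and $C(n)\to M(n)$ is an equivalence on colimits by \eqref{eq_GL}.

A factor $v_i^a$ with $a>0$ contributes $v_i^a$ and $v_i^{a-1}x_i$ to the associated graded. Hence $\gr_rC(n)$ is free on the products of a monomial of $P_{n-r}$ with a square-free monomial of weight $r$ in the $x_i$. By Proposition~\ref{prop_T} and Lemma~\ref{lem_strata}, the map $\gr_rC(n)\to\gr_rM(n)$ is the smash product of $T_r$ with the map
\[
\gr_0C(n-r)\to A[\BO_{n-r}].
\]
By induction on $n$ it is an equivalence for $r\ge1$. Both filtrations are finite and the colimits agree, so it is an equivalence for $r=0$ as well. Thus $A[\BO_n]$ is free and $P_n\cong O_n$.
\end{proof}

It follows that any basis of $O_1$, together with any basis of a complement of $\Sym^2O_1$ in $O_2$, is a system of polynomial generators of $O$. For Witt groups we now make an explicit choice.

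Put $R=\W(k)$ and grade by $\Z/4$. We identify $\W^0\oplus\W^2$ with the Witt ring of symmetric and symplectic bundles under tensor product. We normalize the sign in degree $2$ so that $e(E)$ is the class of $E$ for every special linear bundle $E$ of rank two. Let $\ell\in\W^0(\BO_1)$ be the class of the tautological bundle. Let $y,d\in\W^0(\BO_2)$ be the classes of the tautological bundle $V$ and of $\Lambda^2V$.

\begin{proposition}\label{prop_BO2}
The classes $1,\ell$ form a basis of $\W^*(\BO_1)$. The classes $d-1$, $p^i$ and $yp^i$, for $i\ge0$, form a topological basis of $\W^*(\BO_2)$. We have
\begin{equation}\label{eq_rel}
\ell^2=1,\qquad d^2=1,\qquad dy=y,\qquad p=2+2d-y^2 .
\end{equation}
\end{proposition}
\begin{proof}
\emph{The relations.} The first two are clear, and the third is the isometry $V\otimes\Lambda^2V\cong V$. Let $N\in\W^0(\BGL_2)$ be the class of $\End(V)$ with the form $\tr(ab)$. Over $\BSL_2$ the symmetric bundle $E\otimes E$ is $\End(E)$ with the form $\tr(a\bar b)$, where $\bar b$ is the adjugate. The two forms agree on scalars and are opposite on traceless endomorphisms. Therefore $p+N=2\sy2=2$, and by Lemma~\ref{lem_GL} this also holds on $\BGL_2$.

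Over $\BO_2$ the bundle $V\otimes V$ is $\End(V)$ with the form $\tr(ab^t)$. This form agrees with $\tr(ab)$ on symmetric endomorphisms and is opposite to it on skew ones, where its class is $\sy2d$. Hence $N=y^2-2d$, which gives the last relation. Note that $dp=p$ follows.

\emph{The filtration.} The boundary $\partial\ell$ generates $\W^1(T_1)$, because $\ell$ restricts to $\sy s$ on the fibre $\Gm$ of $\BO_1\to\BGL_1$. This proves the claim about $\BO_1$. Put $M=\W^1(\Sc_2/\BO_2)$. The corank filtration gives exact sequences of $R[[p]]$-modules
\begin{gather*}
0\to R[[p]]\to\W^0(\BO_2)\xrightarrow{\partial}M\to0,\\
0\to R[[p]]\cdot\thc\cdot e\to M\to\W^1((\BO_1)_+\wedge T_1)\to0 ,
\end{gather*}
dual to short exact sequences of free homology modules. On $\BO_1\times\BO_1$ we have $y=\ell_1+\ell_2$ and $d=\ell_1\ell_2$. So $\partial y$ and $\partial d$ are sent to the basis $\partial\ell_2,\ \ell_1\partial\ell_2$ of the last module. The class $p$ acts on that module by zero. Thus $p\,\partial y=g(p)\,\thc\cdot e$ for some power series $g$.

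\emph{The series $g$ is invertible.} Let $\widetilde M^*$ be the Witt groups of the bundle $\Sym^2E^\vee$ over $\BSL_2$ with supports in the degenerate forms. The complement of the zero section of $E$ over $\BSL_2$ is equivalent to a point. So the Gysin sequence of $E$ reads
\[
\widetilde M^1\xrightarrow{\ e\ }\widetilde M^3\to\W^3_C(\A^3),
\]
where $C$ is the cone of degenerate binary forms. The image of $\thc$ on the right is supported at the origin. It is zero, because it already vanishes in $\W^3_L(\A^3)\cong\W^1(\A^1)=0$ for a line $L\subset C$ through the origin.

Hence $\thc=ez$ for some $z\in\widetilde M^1$. Both $\thc$ and $e$ are anti-invariant, so by Lemma~\ref{lem_torsor} we may replace $z$ by its invariant component and assume that $z\in M$. Then $\thc\cdot e=pz$ in $M$. Write $z=\alpha\,\partial y+\beta\,\partial d+f(p)\,\thc\cdot e$ with $\alpha,\beta\in R$. Since $p\,\partial d=\partial(pd)=\partial p=0$, we obtain $1=\alpha g(p)+pf(p)$. So $g$ is invertible.

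Thus the three families $\{p^i\}$, $\{yp^{i+1}\}$ and $\{y,d-1\}$ give topological bases for the three subquotients. A homology class pairs nontrivially with only finitely many of these elements, since $p$ is nilpotent on every variety. The claim follows.
\end{proof}

Let $h_0,h_1\in O_1$ be dual to $1,\ell$, and let $a_i,b_i\in O_2$ be dual to $p^i,yp^i$. Restricting to $\BO_1\times\BO_1$ we see that the element dual to $d-1$ is $h_1^2$, and that
\begin{equation}\label{eq_ab}
a_0=h_0^2+h_1^2,\qquad b_0=h_0h_1 .
\end{equation}
So for $A=\KW$ we have $O=R[h_0,h_1,a_1,b_1,a_2,b_2,\dots]$. In this case $u=h_0+h_1$, and in Theorem~\ref{thm_BO} we may and will take $v_0=h_1$, $\tilde c_i=a_i$ and $v_i=b_i$ for $i\geq 1$.

\section{Homology of the hermitian $K$-theory spaces.}

Let $q_j\in A_{2j}(\BSp_2)$ be dual to $e^j$, and put $q(t)=\sum q_jt^j$. Let $h\in O_2$ be the class of the hyperbolic plane. Passing to telescopes, we find that $A[K]$, $A[Y_0]$ and $A[Y_2]$ are free, with
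\[
A_*(K)=A_*[u^{\pm1},c_1,c_2,\dots],\quad A_*(Y_0)=O[h^{-1}],\quad A_*(Y_2)=A_*[q_0^{\pm1},q_1,q_2,\dots].
\]
The forgetful map sends $q_{2i}$ to $c_i$ and $q_{2i+1}$ to $0$. To compute the hyperbolic maps we use the isometry $H(F(V))\cong V\perp(-V)$, which holds for symmetric and for symplectic bundles $V$.

\begin{definition}
Let $Q=\Z[q_1,q_2,\dots]/(q(t)q(-t)-1)$, where $q_0=1$. Let
\[
\Pi=\Z[h_0,h_1,a_1,b_1,a_2,b_2,\dots]\big/\bigl(h_0^2-h_1^2-1,\ \ a(p)^2-(4-p)\,b(p)^2-1\bigr),
\]
where $a(p)=\sum a_ip^i$, $b(p)=\sum b_ip^i$, and $a_0,b_0$ are given by \eqref{eq_ab}. A relation between power series stands for the relations between their coefficients. The parity of the weight gives a decomposition $\Pi=\Pi^+\oplus\Pi^-$.
\end{definition}

\begin{proposition}\label{prop_even}
We have $\Hc_2=A_*\otimes Q$. For $A=\KW$ we have $\Hc_0=R\otimes\Pi$.
\end{proposition}
\begin{proof}
We have to impose the relations $H_*(u)=1$ and $\sum H_*(c_i)p^i=1$. In the symplectic case $H_*(u)=q_0$. Since $e(-E)=-e(E)$, we also have $\sum H_*(c_i)e^{2i}=q(e)q(-e)$.

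In the symmetric case $H_*(u)=(h_0+h_1)(h_0-h_1)$. The tautological element of the completed tensor product of $O_2$ with $\W^0(\BO_2)$ is
\[
a(p)+y\,b(p)+h_1^2(d-1).
\]
The involution $V\mapsto-V$ changes the sign of $y$ and fixes $d$ and $p$. The series $\sum H_*(c_i)p^i$ is the product of the tautological element with its conjugate. By \eqref{eq_rel} the submodule $R(d-1)$ is an ideal, and $y^2=4-p$ modulo this ideal. Therefore $\sum H_*(c_i)p^i=a(p)^2-(4-p)b(p)^2$.
\end{proof}

Now let $n\in\{1,3\}$ and $m=n-1$. For $m=2$ put $v_j=q_{2j+1}$. Then in both cases we have elements $v_j\in A_{m+4j}(Y_m)$, $j\ge0$.

Odd Witt groups of local rings vanish \cite{Bal}. So \eqref{eq_Bott} remains a cofibre sequence after passing to the connective covers of the Nisnevich sheaves of spectra. In other words, $Y_n$ is the bar construction $B(K,Y_m,\pt)$. It maps to $BY_m=B(\pt,Y_m,\pt)$, and this map represents the projection $\GW^n(X)\to\W^n(X)=[X,BY_m]$.

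\begin{proposition}\label{prop_odd}
The module $A[Y_n]$ is free, and $\Hc_n$ is an exterior algebra on primitive elements $\bar v_j$ of degrees $n+4j$, $j\ge0$. The map $Y_n\to BY_m$ embeds $\Hc_n$ into $A_*(BY_m)$ as a direct summand and takes $\bar v_j$ to the homology suspension of $v_j$.
\end{proposition}
\begin{proof}
Put $S=A_*(Y_m)$. The modules $A[Y_n]$ and $A[BY_m]$ are cellular, and there are multiplicative bar spectral sequences
\[
\Tor^S(A_*(K),A_*)\Rightarrow A_*(Y_n),\qquad\Tor^S(A_*,A_*)\Rightarrow A_*(BY_m).
\]
The $v_j$ are part of a regular sequence generating the augmentation ideal of $S$. The forgetful map identifies $S/(v_0,v_1,\dots)$ with $A_*(K)$ if $m=0$, and with $A_*[u^{\pm2},c_1,c_2,\dots]$ if $m=2$. In both cases $A_*(K)$ is free over this quotient.

By the Koszul resolution, the first $E^2$-term is the exterior algebra on the classes $[v_j]\in\Tor_1$ over the ring $B=A_*(K)\otimes_SA_*$. Here $B=A_*$ for $m=0$ and $B=A_*[u]/(u^2-1)$ for $m=2$. The second $E^2$-term is the exterior algebra over $A_*$ on the $[v_j]$ and some further classes in $\Tor_1$. Both are generated in filtration at most one, so both spectral sequences collapse and both modules are free.

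Let $\bar v_j\in A_*(Y_n)$ be the element of filtration one representing $[v_j]$. It is unique, since filtration zero is concentrated in even degrees. The square-free monomials in the $\bar v_j$ form a basis of $A_*(Y_n)$ over $B$, and $A_*(K)$ acts through $B$. So these monomials form a basis of $\Hc_n$ over $A_*$.

The composite $K\to Y_n\to BY_m$ is null, so we get a homomorphism of Hopf algebras $\Hc_n\to A_*(BY_m)$. Comparing the spectral sequences, we see that it sends our basis to a part of a basis and $\bar v_j$ to the suspension of $v_j$. Suspension classes are primitive. Finally, the image of $\bar v_j^2$ has filtration at most one and degree congruent to $2$ modulo $4$. Filtration zero lies in degrees divisible by $4$ and $\Tor_1$ in odd total degrees, so this image is zero.
\end{proof}

Let $\theta_j\colon\W^n\to A^{n+4j}$ be the operation dual to $\bar v_j$ in the monomial basis. By Proposition~\ref{prop_odd} and \eqref{eq_op}, the additive operations on $\W^n$ are exactly the infinite linear combinations of the $\theta_j$.

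\section{Odd $\lambda$-operations.}

Let $\Lambda$ be the ring of symmetric functions and let $\psi_i\in\Lambda$ be the power sums. The Witt coordinates $w_i$, defined by $\psi_i=\sum_{j\mid i}j\,w_j^{i/j}$, are polynomial generators of $\Lambda$. Put
\[
\Gamma=\Lambda\cap\mathbb Q[\psi_1,\psi_3,\psi_5,\dots]=\Z[w_1,w_3,w_5,\dots].
\]
The defining formulas show that
\begin{equation}\label{eq_2local}
\Gamma\otimes\Z_{(2)}=\Z_{(2)}[\psi_1,\psi_3,\psi_5,\dots].
\end{equation}

We recall the following facts from \cite[III.8]{Mac}. The Schur $P$-functions $P_\mu$, indexed by the partitions $\mu$ with distinct parts, form a basis of $\Gamma$. The Schur $Q$-functions $Q_\mu$ form a basis of the ring $Q$. The Cauchy identity reads
\begin{equation}\label{eq_Cauchy}
q(e_1)\cdots q(e_r)=\sum_\mu Q_\mu\,P_\mu(e_1,\dots,e_r).
\end{equation}

A $\lambda$-ring is a coalgebra over the comonad $B\mapsto\Hom_{\mathrm{ring}}(\Lambda,B)$ of big Witt vectors. The Witt vectors with odd indices, $B\mapsto\Hom_{\mathrm{ring}}(\Gamma,B)$, form a quotient comonad \cite{Bo}.

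\begin{definition}
An \emph{odd $\lambda$-ring} is a coalgebra over the latter comonad. The operations given by the elements of $\Gamma$ are the \emph{odd $\lambda$-operations}.
\end{definition}

On a torsion-free ring such a structure amounts to commuting Frobenius lifts at all odd primes \cite{Bo}. The next statement answers the question of Fasel and Haution.

\begin{proposition}\label{prop_lambda}
Let $X$ be a quasi-compact quasi-separated $\Z[1/2]$-scheme with an ample family of line bundles. Then $\W^0(X)\oplus\W^2(X)$ is naturally an odd $\lambda$-ring.
\end{proposition}
\begin{proof}
By \cite{FH}, exterior powers make $\GW^0(X)\oplus\GW^2(X)$ into a $\lambda$-ring. So it maps homomorphically to the ring of Witt vectors with odd indices over the Witt ring. We have to show that this homomorphism kills every hyperbolic bundle $H(E)$.

For odd $i$ the bundle $\Lambda^iH(E)$ has the Lagrangian $\bigoplus_{j>i/2}\Lambda^jE\otimes\Lambda^{i-j}E^\vee$, so it is zero in the Witt ring. For odd $i$ the function $w_i$ is homogeneous of odd degree. Hence it lies in the ideal generated by the elementary symmetric functions of odd degree, and $w_i(H(E))$ vanishes in the Witt ring.
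\end{proof}

Let $D_i$ be the monic integral polynomial with $D_i(z+z^{-1})=z^i+z^{-i}$. For odd $i$ we have $\psi_i(E)=D_i(e)$ on $\BSp_2$. By \eqref{eq_rel} we also have $\psi_i(V)=D_i(y)$ on $\BO_2$, and $\psi_i(\ell)=\ell=\tfrac12D_i(2)\ell$ on $\BO_1$. The polynomials $D_1,D_3,\dots$ form a basis of the odd integral polynomials.

\begin{definition}
On $\W^2$ let $\tau_j$ be the integral combination of $\psi_1,\psi_3,\dots,\psi_{2j+1}$ that corresponds to the polynomial $e^{2j+1}$. On $\W^0$ let $\tau_j$ be the combination that corresponds to $y(4-y^2)^j$.
\end{definition}

Thus $\tau_0$ is the identity, and
\begin{equation}\label{eq_tau}
\tau_j(E)=e^{2j+1},\qquad\tau_j(V)=yp^j,\qquad\tau_j(\ell)=0\ \text{ for }j>0 .
\end{equation}
Let $\sigma\in\W^1(\PP^1)$ be the suspension of $\sy s-1$ under $\PP^1\simeq S^1\wedge\Gm$. It generates the reduced Witt groups of $\PP^1$.

\begin{lemma}\label{lem_deloop}
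For odd $n$ there is a unique additive operation $\tau_j\colon\W^n\to\W^n$ such that $\tau_j(\sigma\times x)=\sigma\times\tau_j(x)$ for all $x\in\W^{n-1}(X)$. It equals $\pm\theta_j$.
\end{lemma}
\begin{proof}
Put $m=n-1$. Extend $\theta_j$ to a class on $BY_m$ using Proposition~\ref{prop_odd}, and let $\vartheta_j\in\W^*(Y_m)$ be the loop of this class. Then $\vartheta_j$ is an additive operation on $\GW^m$. Its value on $v_i$ is $1$ for $i=j$ and $0$ otherwise.

For $x\in\GW^m(X)$, the class $\sigma\times x$ is represented by the map $S^1\wedge\Gm\wedge X_+\to BY_m$ adjoint to $(\sy s-1)x$, up to a sign depending only on $n$. Up to this sign, $\theta_j(\sigma\times x)$ is therefore the suspension of $\vartheta_j(\sy sx)-\vartheta_j(x)$. Multiplying a form by $s$ multiplies $e$, $\ell$ and $y$ by $\sy s$ and fixes $d$ and $p$. By \eqref{eq_tau} and the choice of the $v_i$, this difference equals $(\sy s-1)\tau_j(x)$ for the tautological bundles on $\BSp_2$, $\BO_1$ and $\BO_2$.

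The homology of these spaces generates $\W_*(Y_m)$ up to localization, so an additive operation on $\GW^m$ is determined by its values on them. Hence $\theta_j(\sigma\times x)=\pm\sigma\times\tau_j(x)$ for all $x$. Uniqueness follows because every additive operation is a combination of the $\theta_j$, and the classes $e^{2j+1}$, respectively $yp^j$, belong to a topological basis.
\end{proof}

\section{A Witt-theoretic variant of a theorem by Riou.}

We begin with an arbitrary admissible target. The last part of the following theorem is analogous to Vishik's description of operations on algebraic cobordism by their values on products of projective spaces \cite{Vi}.

\begin{theorem}\label{thm_general}
Let $A$ be admissible, for example $A=\MSL_\eta$.
\begin{enumerate}
\item For odd $n$ the operations $\theta_j$ anticommute and have square zero. The square-free monomials in them form a topological basis of $\Op(\W^n,A)$.
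\item For every partition $\mu$ with distinct parts there is a unique operation $\W^2\to A^{2|\mu|}$ that takes a sum $E_1\perp\dots\perp E_r$ of bundles of rank two to $P_\mu(e(E_1),\dots,e(E_r))$. These operations form a topological basis of $\Op(\W^2,A)$.
\item Evaluation on sums of tautological bundles identifies the operations $\W^0\to A^i$ with the families of classes in $A^i(\BO_1^r\times\BO_2^{r'})$, $r,r'\ge0$, that have the following properties. They are invariant under permutations of the factors, they are compatible with $\BO_1^2\to\BO_2$, and they are unchanged by the insertion of a pair of summands $V,-V$ of rank one or two.
\end{enumerate}
\end{theorem}
\begin{proof}
We use \eqref{eq_op}. Part (1) follows from Proposition~\ref{prop_odd}, since the dual of an exterior algebra on primitive generators of odd degree is a completed exterior algebra. Part (2) follows from Proposition~\ref{prop_even} and \eqref{eq_Cauchy}.

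By Theorem~\ref{thm_BO}, the ring $O$ is the quotient of $\Sym(O_1\oplus O_2)$ that identifies $\Sym^2O_1$ with its image in $O_2$. So the families with the first two properties in (3) are the functionals on $O$. The maps $F_*\colon O_r\to A_*(\BGL_r)$ are surjective, and the ring \eqref{eq_GL} is generated in weights one and two. Hence the third property says exactly that the functional factors through $\Hc_0$.
\end{proof}

It remains to make degree zero explicit for $A=\KW$. On a connected variety $\W^0$ is the disjoint union of $\I$ and $1+\I$. So $\Op(\W^0,\W)$ is the product of two copies of
\[
\Op(\I,\W)=\Hom(\Pi^+,R).
\]
The signed discriminant is the operation $\delta(V)=(-1)^r\Lambda^{2r}V$ on bundles of rank $2r$.

The values of $\delta$ and of the elements of $\Gamma$ on sums of bundles of rank one and two are expanded in the bases of Proposition~\ref{prop_BO2} using only \eqref{eq_rel}. These operations therefore come from homomorphisms $\Pi^+\to\Z$ that do not depend on $k$, namely from those obtained for $k=\mathbb R$, where $R=\Z$. For the same reason the coproduct is defined on $\Pi$.

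\begin{lemma}\label{lem_two}
The monomials $\tau^\alpha$ in $\tau_0,\tau_1,\dots$ and the products $\delta\tau^\alpha$ form a topological basis of $\Hom(\Pi^+,\Z/2^l)$ for every $l\ge1$.
\end{lemma}
\begin{proof}
Let $l=1$. Modulo $2$ the relations of $\Pi$ become
\begin{equation}\label{eq_mod2}
h_0^2+h_1^2=1,\qquad h_0^2h_1^2=0,\qquad a_i^2=b_i^2=0\quad(i\ge1),
\end{equation}
while $Q/2=\F_2[q_1,q_2,\dots]/(q_1^2,q_2^2,\dots)$. Put $\varepsilon=h_1^2$. It follows that
\[
\Pi^+/2=\F_2[\varepsilon]/(\varepsilon^2-\varepsilon)\otimes Q/2,\qquad q_{2i}=a_i,\quad q_{2i+1}=b_i .
\]
This is a decomposition of Hopf algebras. Indeed, $\Delta h_1=h_0\otimes h_1+h_1\otimes h_0$ shows that $\varepsilon$ is primitive. Modulo $2$ and $d-1$ we have $p=y^2$, so the grouplike series $a(p)+yb(p)$ becomes $q(y)$.

Modulo $2$ the operation $\delta$ is the product of the classes $\ell$ and $d$ of the summands. So it is the character given by $\varepsilon\mapsto1$ and $q_j\mapsto0$ for $j>0$. Thus $1,\delta$ is a basis of the dual of the first factor.

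The operation $\tau_j$ is a derivation, so it kills the square $\varepsilon$. By \eqref{eq_tau} it takes the value $1$ on $q_{2j+1}$ and $0$ on the other $q_i$. Under the duality \eqref{eq_Cauchy} between $Q$ and $\Gamma$ it therefore corresponds to $\psi_{2j+1}$. By \eqref{eq_2local} the monomials $\tau^\alpha$ form a topological basis of the dual of the second factor. This proves the case $l=1$.

For general $l$ we first check that each monomial $\xi\in\Pi^+$ in $h_0,h_1,a_i,b_i$ is killed modulo $2^l$ by almost all the $\tau^\alpha$ and $\delta\tau^\alpha$. Such a monomial is a functional on a tensor product of the rings of Proposition~\ref{prop_BO2}, with an even number of factors of rank one. For some $N$ it factors through the quotient by the $N$-th powers of the classes $p$.

Work in this quotient modulo $2^l$. By \eqref{eq_tau}, the class $\tau_j$ is zero for $j\ge N$ and nilpotent for $j\ge1$. The class $\tau_0$ is a sum of an even number of classes $\ell$ and some classes $y$. By \eqref{eq_rel} its square vanishes modulo $2$ and the classes $p$, so it is nilpotent too. Hence almost all the $\tau^\alpha$ vanish.

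Our family thus defines a map $\Pi^+/2^l\to\bigoplus\Z/2^l$ which is an isomorphism modulo $2$. Since $2$ is nilpotent and the target is free, this map is an isomorphism.
\end{proof}

\begin{lemma}\label{lem_oddprimes}
The group $\Pi$ is torsion-free. If $\kappa$ is a field of characteristic different from $2$, then an element of $\Pi\otimes\kappa$ on which all the odd $\lambda$-operations vanish is zero.
\end{lemma}
\begin{proof}
Put $g(y)=a(p)+yb(p)$ with $p=4-y^2$. When $2$ is invertible, $g$ amounts to a pair of power series, one in $y-2$ and one in $y+2$. Their constant terms are $(h_0+h_1)^2$ and $(h_0-h_1)^2$. The relations of $\Pi$ say that $(h_0+h_1)(h_0-h_1)=1$ and $g(y)g(-y)=1$. Hence
\[
\Pi[1/2]=\Z[1/2][u^{\pm1},\gamma_1,\gamma_2,\dots],\qquad\text{where } g=u^2+\sum_{i\ge1}\gamma_i(y-2)^i .
\]
The constant coefficient of the second relation of $\Pi$ follows from the first relation. The remaining relations reduce modulo $2$ to the regular sequence \eqref{eq_mod2}. So $\Pi$ has no $2$-torsion, and it is torsion-free.

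Let $\lambda_t=\sum\lambda^it^i$. The logarithm of $\lambda_t/\lambda_{-t}$ involves only odd power sums, so the coefficients of $\prod_{j=1}^r\lambda_{t_j}/\lambda_{-t_j}$ lie in $\Gamma$. This operation takes sums to products. It corresponds to the ring homomorphism $\Pi\otimes\kappa\to\kappa[[t_1,\dots,t_r]]$ given by
\[
u\mapsto\prod_j\frac{1+t_j}{1-t_j},\qquad g\mapsto\prod_j\frac{1+t_jy+t_j^2}{1-t_jy+t_j^2}.
\]
It suffices to show that the images of $u^2,\gamma_1,\dots,\gamma_{r-1}$, which are rational functions, are algebraically independent. We have
\[
\frac1g\,\frac{\partial g}{\partial t_j}=\frac{2y}{1-t_j^2}\cdot\frac1{1+\rho_jp},\qquad\rho_j=\frac{t_j^2}{(1-t_j^2)^2}.
\]
At $y=2$ the function $y$ is invertible and $p$ is a local parameter. The $\rho_j$ are distinct, so by the Vandermonde determinant these $r$ series are linearly independent modulo $p^r$ over $\kappa(t_1,\dots,t_r)$. Thus the Jacobian of our $r$ functions is nonzero, and they are algebraically independent.
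\end{proof}

\begin{theorem}\label{thm_main}
Let $k$ be a field of characteristic different from $2$.
\begin{enumerate}
\item For odd $n$ the ring $\Op(\W^n,\W)$ is the completed exterior algebra over $\W(k)$ on $\tau_0,\tau_1,\dots$.
\item The ring $\Op(\W^2,\W)$ has a topological basis over $\W(k)$ consisting of odd $\lambda$-operations, namely of the Schur $P$-functions of the Borel roots.
\item We have $\Op(\W^0,\W)=\Op(\I,\W)\times\Op(\I,\W)$ and $\Op(\I,\W)=\Hom(\Pi^+,\W(k))$, concentrated in degree $0$. For every operation $\theta$ on $\I$ and every finite collection of classes $x_i\in\I(X_i)$ there are $f,g\in\W(k)\otimes\Gamma$ such that
\[
\theta(x_i)=f(x_i)+\delta(x_i)\,g(x_i)\quad\text{for all }i.
\]
\item Suppose that $k$ is not formally real. Then the monomials $\tau^\alpha$ form a topological basis of $\Op(\W^2,\W)$, and the operations $\tau^\alpha$ and $\delta\tau^\alpha$ form a topological basis of $\Op(\I,\W)$.
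\end{enumerate}
\end{theorem}
\begin{proof}
(1) This is Theorem~\ref{thm_general}(1) combined with Lemma~\ref{lem_deloop}.

(2) By Theorem~\ref{thm_general}(2) we only need to see that the $P$-functions of the Borel roots are odd $\lambda$-operations. On a sum of symplectic bundles of rank two we have $\lambda_t=\prod(1+e_it+t^2)$, so $f\in\Gamma$ evaluates to an integral symmetric polynomial in the $e_i$. For $f=\psi_j$ this polynomial is $\sum_iD_j(e_i)$, which is $\psi_j$ plus a combination of lower odd power sums. Evaluation is therefore an endomorphism of $\Gamma$ that equals the identity modulo terms of lower degree. So it is bijective.

(3) The first statement was established above. Let $\Gamma'\subset\Hom(\Pi^+,\Z)$ be the image of $\Gamma+\delta\Gamma$. By Lemmas~\ref{lem_two} and~\ref{lem_oddprimes}, $\Gamma'$ separates the elements of $\Pi^+\otimes\kappa$ for every prime field $\kappa$.

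Let $C\subset\Pi^+$ be a subgroup of finite rank with $\Pi^+/C$ torsion-free. Finitely many elements of $\Gamma'$ embed $C$ into some $\Z^N$, so $C$ is finitely generated and free. For each prime $l$ the group $C/l$ embeds into $\Pi^+/l$. Hence the restriction $\Gamma'\to\Hom(C,\Z)$ is surjective modulo every prime, and so it is surjective. Consequently $R\otimes\Gamma'\to\Hom(C,R)$ is surjective.

Lift $x_i$ to a map $X_i\to Y_0$. Since $\Sigma^\infty(X_i)_+$ is compact, the induced map to the free module $\KW[Y_0]$ factors through a finite sum of copies of $\KW$. So $\theta(x_i)$ depends only on the restriction of $\theta$ to a finitely generated subgroup of $\Pi^+$. It remains to choose $C$ containing these subgroups.

(4) In this case $R$ is annihilated by a power of $2$. On $\W^2$ the operation $\tau_j$ is the power sum of degree $2j+1$ of the Borel roots, so the first claim follows from (2) and \eqref{eq_2local}. The second claim is Lemma~\ref{lem_two}.
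\end{proof}

\begin{remark}
By Lemma~\ref{lem_Riou} and the K\"unneth formula, the operations in several variables are the functionals on tensor products of the $\Hc_n$. So they are obtained from the operations in one variable by products and completion.
\end{remark}

\begin{corollary}
For every variety $X$, every odd $n$ and every $x\in\W^n(X)$ we have $x^2=0$. There are no nonzero operations from a Witt group of even degree to one of odd degree, and none from $\W^0$ to $\W^2$.
\end{corollary}
\begin{proof}
By the uniqueness in Lemma~\ref{lem_deloop} the operation $\tau_0$ is the identity, and $\tau_0^2=0$ by Theorem~\ref{thm_main}(1). The other claims follow from parts (2) and (3).
\end{proof}

Garrel \cite{Ga} showed that the operations $\I\to\W$ on field extensions of $k$ form an infinite product of copies of $\W(k)$. An operation on varieties induces one on their function fields, and very few operations arise in this way.

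\begin{corollary}\label{cor_fields}
Suppose that $2^l=0$ in $\W(k)$. Then the operations on function fields induced by operations $\I\to\W^0$ on varieties are exactly the maps $x\mapsto f(x)+\delta(x)g(x)$, where $f,g\in\W(k)[x]$ have degree less than $2l$.
\end{corollary}
\begin{proof}
Forms over a field are diagonalizable, so by \eqref{eq_tau} the operations $\tau_j$ with $j>0$ vanish on fields. The square of a diagonal form of even rank is divisible by $2$ in the Witt ring, so $x^{2l}=0$. Now apply Theorem~\ref{thm_main}(4).
\end{proof}

\end{document}
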